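# A Sharp Bound on the Black Hole Entropy via the Weyl Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl tensor is the part of the curvature that matter does not fix locally, and its volume integrals have been matched to the Bekenstein–Hawking entropy $S$ for several exact solutions. We prove a relation that needs neither symmetry nor a cutoff. Consider an asymptotically flat maximal slice in any dimension $D\ge4$, bounded by a minimal horizon of any topology and any number of components. The space-time may be vacuum or, for $D=4$, contain any matter obeying the dominant energy condition. We define a Weyl entropy $S_{\rm W}$ as a weighted integral over the exterior and show that $S\le S_{\rm W}$, with equality only for the Schwarzschild black hole. The square of the Weyl tensor gives a sharp bound of the same kind. Unweighted integrals also bound $S$, and we find the exact range of powers for which they do. Finally, we obtain refinements saturated by the 4-dimensional Reissner–Nordström black hole and by the Schwarzschild–anti-de Sitter black hole in every dimension.

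## 1 Introduction

In a $D$-dimensional space-time, the Riemann tensor is the sum of the trace-free Weyl tensor and a part built from the Ricci tensor,

$$R_{\mu\nu\lambda\rho}=C_{\mu\nu\lambda\rho}+\frac{2}{D-2}\left(g_{\mu[\lambda}R_{\rho]\nu}-g_{\nu[\lambda}R_{\rho]\mu}\right)-\frac{2R\,g_{\mu[\lambda}g_{\rho]\nu}}{(D-1)(D-2)}.\tag{1}$$

The Einstein equations tie only the Ricci part to matter. The Weyl part vanishes in a homogeneous and isotropic universe and is the whole curvature of a Schwarzschild black hole, which led Penrose to associate it with gravitational entropy [1]. Black holes allow a test of this idea, because their entropy $S=A/4G$ is known [2]. Does the Weyl curvature of a black hole control its entropy?

Li, Li and Song [3] found that, for the 5-dimensional Schwarzschild black hole,

$$S\approx\frac1{96}\int C_{\mu\nu\lambda\rho}C^{\mu\nu\lambda\rho}\,dV_4 ,\tag{2}$$

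where the integral is cut off one Planck length from the singularity. They found the same, with another coefficient, for the Schwarzschild–anti-de Sitter black hole, and left four dimensions and electric charge open. Other densities have been built from ratios of curvature invariants [4, 5] and from the Bel–Robinson tensor [6]. Gregoris and Ong [7] used the ratio of a derivative of the Weyl tensor to the tensor itself. They obtained the area law without a cutoff for static spherical black holes in four and five dimensions, but not for the Kerr solution. All these black hole results are evaluations on explicit metrics with symmetry. To our knowledge, no relation between such integrals and $S$ has been proved for a general black hole.

Our aim is to prove such a relation. It takes the form of an inequality, which becomes an exact entropy formula for the Schwarzschild solution.

The tool is the weak inverse mean curvature flow of Huisken and Ilmanen [8], together with the growth formula of Benatti, Pluda and Pozzetta [9]. The flow is normally used to compare the horizon area with the total mass [8, 10, 11], and Gibbons discussed that comparison in terms of entropy [12]. That argument removes the Ricci curvature of the slice by the Gauss–Bonnet theorem. We instead bound it by the Weyl tensor, which is why the dimension and the topology play no role. The link between the electric Weyl tensor and mass goes back to Ref. [13] (see also Ref. [14]). The closest geometric results are the Willmore inequalities under pointwise [15] or integral [16] Ricci bounds. Section 2 treats asymptotically flat black holes, and Sect. 3 adds a negative cosmological constant.

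## 2 Entropy of asymptotically flat black holes from the Weyl scalar invariant

We set $c=\hbar=k_{\rm B}=1$ and $n=D-1\ge3$, and write $\omega$ for the area of the unit $(n-1)$-sphere. The Schwarzschild metric with horizon radius $r_H$ is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{m}{r^{n-2}},\qquad m=r_H^{n-2},\tag{3}$$

and its Weyl scalar invariant is

$$C_{\mu\nu\lambda\rho}C^{\mu\nu\lambda\rho}=n(n-1)^2(n-2)\,\frac{m^2}{r^{2n}}.\tag{4}$$

The integral over the exterior of the $p$-th power of the Weyl norm therefore converges exactly when $p>1$, and it is proportional to $r_H^{n-2p}$. For $n=4$ and $p=2$ it equals $96\pi^2$ for every mass, so the area in Eq. (2) comes entirely from the interior. An exterior integral can bound the entropy from above only if $1<p<n/2$, or if it carries a weight with the dimension of a length. We will show that both options work. We first specify the domain, the integrand and the weight.

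**(1) The domain.** Let $M$ be a smooth connected spacelike slice with metric $g$ and extrinsic curvature $k$. It is the union of a compact set and one end. Its boundary is a non-empty compact hypersurface $\Sigma$, the horizon, with total area $A=\omega r_H^{n-1}$. Let $\varrho$ be the energy density of matter on the slice and $\Pi_{ij}$ the trace-free part of its stress. We assume the following.

- (a) The slice is maximal, $\operatorname{tr}k=0$.
- (b) $\Sigma$ is minimal and strictly outer-minimizing, that is, every other hypersurface enclosing it has larger area.
- (c) The matter satisfies
$$\Theta_{ij}:=\frac{n-2}{n-1}\Pi_{ij}+\frac2n\varrho\,g_{ij}\ \ge0.\tag{5}$$
- (d) In this section $\Lambda=0$, and on the end $\partial^j(g-\delta)=O(|x|^{-\tau-j})$ for $j\le2$ and some $\tau>0$.

Condition (c) implies $\varrho\ge0$, and it holds in vacuum. For $D=4$ it follows from the dominant energy condition, since $|T_{ii}|\le\varrho$ gives $\Pi_{11}=\frac13(2T_{11}-T_{22}-T_{33})\ge-\frac43\varrho$ in every orthonormal frame.

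For $D\le8$, the outermost minimal surface satisfies (b). On a time-symmetric slice it is the apparent horizon, so dynamical configurations of several black holes are included. The Boyer–Lindquist slices of non-extremal Kerr–Newman black holes are also included: they are maximal, and the spheres $r=\text{const}>r_+$ have positive mean curvature.

**(2) The integrand.** In an orthonormal frame whose time direction is normal to $M$, let $E_{ij}=C_{0i0j}$. We use the positive norm

$$|C|^2=4|E|^2+4|C_{0ijk}|^2+|C_{ijkl}|^2,\qquad w=\frac{|C|}{(n-1)\sqrt{n(n-2)}}.\tag{6}$$

If the magnetic part $C_{0ijk}$ vanishes, as on every time-symmetric slice, then $|C|^2=C_{\mu\nu\lambda\rho}C^{\mu\nu\lambda\rho}$. For $D=4$, $|C|^2$ is a multiple of the Bel–Robinson density. For the metric (3), $w=m/r^n$.

The tensor $C_{ijkl}$ is an algebraic curvature tensor in $n$ dimensions whose Ricci contraction is the trace-free tensor $E_{jl}$. Its orthogonal decomposition gives $|C_{ijkl}|^2\ge\frac4{n-2}|E|^2$. Also $|E|^2\ge\frac n{n-1}E(N,N)^2$ for every unit vector $N$. Hence $|C|^2\ge\frac{4n}{n-2}E(N,N)^2$, or

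$$|E(N,N)|\le\tfrac12(n-1)(n-2)\,w.\tag{7}$$

The contracted Gauss equation expresses the Ricci tensor of $g$ as ${\rm Ric}_{ij}=R_{ij}+R_{0i0j}+k_{il}k^l{}_j-(\operatorname{tr}k)k_{ij}$. Inserting Eq. (1), the Einstein equations and (a), we get

$${\rm Ric}_{ij}=E_{ij}+k_{il}k^l{}_j+8\pi G\,\Theta_{ij}+\frac{2\Lambda}{n}g_{ij}.\tag{8}$$

The second and third terms are non-negative, so

$$-{\rm Ric}(N,N)\le\tfrac12(n-1)(n-2)\,w-\frac{2\Lambda}{n}.\tag{9}$$

**(3) The weight.** The role of the radius $r$ is played by the area radius of the inverse mean curvature flow from $\Sigma$. We fill in $\Sigma$ by an arbitrary compact region and solve

$$\operatorname{div}\frac{\nabla u}{|\nabla u|}=|\nabla u|,\qquad u|_\Sigma=0,$$

in the weak sense of Ref. [8]. For large $|x|$, the functions $(n-1)(\log|x|\pm|x|^{-\tau/2})$ are a subsolution ($+$) and a supersolution ($-$). By Ref. [8, Theorems 2.2 and 3.1], there is a unique proper locally Lipschitz solution $u\ge0$, and it differs from $(n-1)\log|x|$ by a bounded function on the end. We use the following properties [8, Sects. 1, 4 and 5].

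- By (b), $\{u=0\}=\Sigma$, and $\partial\{u\le t\}$ has area $Ae^t$.
- For almost every $t$, this hypersurface has weak mean curvature $H=|\nabla u|$, which is positive almost everywhere on it.
- The set $\{u\le t\}$ minimizes $J(F)=|\partial F|-\int_F|\nabla u|\,dV$ under compactly supported changes away from $\Sigma$.
- The function $u$ has no strict local maxima or minima away from $\Sigma$.

Define

$$\ell=r_He^{u/(n-1)},\qquad h=|\nabla\ell|=\frac{\ell H}{n-1}.\tag{10}$$

The hypersurface $\Sigma_s=\partial\{\ell\le s\}$ has area $\omega s^{n-1}$. We write $N$ for its outward normal and $\langle\,\cdot\,\rangle$ for the average over it. For the metric (3), $\ell=r$ and $h=\sqrt f$. For $\psi\ge0$, the coarea formula gives

$$\int_M\psi h\,dV=\omega\int_{r_H}^\infty s^{n-1}\langle\psi\rangle\,ds,\qquad \int_M\psi\,dV\ge\omega\int_{r_H}^\infty s^{n-1}\Big\langle\frac\psi h\Big\rangle ds.\tag{11}$$

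For $q>1$, let $y_q(s)=\langle h^q\rangle$. The growth formula [9, Theorem 1.1, with $p=1$ and $\alpha=q$] holds for every weak flow with compact sublevel sets, in all dimensions $n\ge3$. In our variables it states that, for almost all $a<b$,

$$y_q(b)-y_q(a)\le\frac{q}{n-1}\int_a^bs\,\big\langle h^{q-2}\left[-{\rm Ric}(N,N)-\mathcal Q_q\right]\big\rangle\,ds.\tag{12}$$

Here $\mathcal Q_q=|\sigma|^2+(q-1)|\nabla^\top H|^2/H^2\ge0$, where $\sigma$ is the trace-free second fundamental form of $\Sigma_s$ and $\nabla^\top$ is the tangential gradient.

We also need the behaviour of $y_q$ at the two ends. Here and below, limits in $s$ are taken outside a null set. We claim that

$$\lim_{s\to r_H}y_q(s)=0,\qquad\limsup_{s\to\infty}y_q(s)\ge1.\tag{13}$$

For the first claim, let $X$ be the gradient of the distance from $\Sigma$. As $s\to r_H$, the hypersurfaces $\Sigma_s$ approach $\Sigma$ uniformly and their areas tend to $A$. The divergence theorem gives $\int_{\Sigma_s}X\cdot N\to A$, so $\int_{\Sigma_s}|X-N|^2\to0$. Since $\operatorname{div}X=0$ on $\Sigma$ and $\nabla_XX=0$, the first variation formula gives

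$$\int_{\Sigma_s}H\,X\cdot N=\int_{\Sigma_s}\left(\operatorname{div}X-N\cdot\nabla_NX\right)\to0 .$$

As $H$ is bounded near $\Sigma$, it follows that $\int_{\Sigma_s}H\to0$, and hence $y_q\to0$. So Eq. (12) also holds with $a=r_H$ and $y_q(r_H)=0$.

For the second claim, suppose that $y_q\le\theta^q$ for almost all large $s$, with $\theta<1$. Jensen's inequality gives $\langle1/h\rangle\ge1/\theta$. By Eq. (11), the volume $V(b)$ of $\{\ell\le b\}$ is then at least $\omega b^n/(n\theta)-O(1)$. But (d) and the Euclidean isoperimetric inequality give $V(b)\le(1+o(1))\,\omega b^n/n$, a contradiction.

**The weighted bound.** We now take $q=2$ and write $y=y_2$. Introduce

$$\mathcal M(s)=s^n\langle w\rangle,\qquad d\xi=(n-2)s^{1-n}ds .$$

For the Schwarzschild metric, $\mathcal M$ is the constant $m$. The measure $d\xi$ has total weight $r_H^{2-n}$ on $[r_H,\infty)$. Equations (9) and (12) give

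$$y(b)-y(a)\le\int_a^b\mathcal M\,d\xi-\frac2{n-1}\int_a^bs\langle\mathcal Q_2\rangle\,ds.\tag{14}$$

With Eq. (13), this implies

$$\int_a^\infty\mathcal M\,d\xi\ge1-y(a),\qquad\text{and in particular}\qquad\int_{r_H}^\infty\mathcal M\,d\xi\ge1.\tag{15}$$

For $p>1$, define

$$I_p:=\frac{n-2}{\omega}\int_M\ell^{\,np-2n+2}\,w^p\,|\nabla\ell|\,dV=\int_{r_H}^\infty\big\langle(\ell^nw)^p\big\rangle\,d\xi,\tag{16}$$

where the second form follows from Eq. (11). This integral is finite whenever $w=O(|x|^{-n})$. Hölder's inequality gives

$$\int_{r_H}^\infty\mathcal M\,d\xi\le I_p^{1/p}\,r_H^{-(n-2)(p-1)/p}.\tag{17}$$

Equations (15) and (17) prove the inequality in our main result. The equality case is proved below.

**Theorem 1.** *Assume (a)–(d). For every $p>1$,*

$$I_p\ge r_H^{(n-2)(p-1)}.\tag{18}$$

*Equality holds if and only if $(M,g,k)$ is the static exterior slice of the Schwarzschild black hole.*

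For $p=(2n-3)/(n-2)$, the right-hand side is $A/\omega$. We therefore define the Weyl entropy with this power and obtain

$$\boxed{\;S\le S_{\rm W}:=\frac{n-2}{4G}\int_M\ell^{\,2p-1}w^p\,|\nabla\ell|\,dV,\qquad p=\frac{2n-3}{n-2}.\;}\tag{19}$$

In four dimensions, $S_{\rm W}=\frac1{4G}\int\ell^5(|C|^2/12)^{3/2}|\nabla\ell|\,dV$. The choice $p=2$ keeps the quadratic invariant of Ref. [3]. In five dimensions it gives

$$S\le\frac{\pi^2}{2G}\left(\frac1{72\pi^2}\int_M\ell^2\,|C|^2\,|\nabla\ell|\,dV_4\right)^{3/2}.\tag{20}$$

This is a cutoff-free counterpart of Eq. (2). It is exact for the Schwarzschild black hole and strict for every other slice in our class.

**The equality case.** For the Schwarzschild slice, $\ell^nw=m$, and equality is immediate. Conversely, assume equality in Eq. (18).

Equality in Eqs. (15) and (17) means that $\ell^nw=m=r_H^{n-2}$ almost everywhere for the measure $h\,dV$. Equation (14) then gives $y\le f$, with $f$ as in Eq. (3), and Eq. (15) gives $y\ge f$. Using Eq. (14) once more, we find

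$$y=f,\qquad\mathcal Q_2=0\qquad\text{for almost every }s.\tag{21}$$

Let $Z$ be the support of $h\,dV$. The function $\phi=(m/w)^{1/n}$ is smooth where $w>0$, and by continuity $\ell=\phi$ on $Z$. Outside $Z$, $\ell$ is locally constant. We show in three steps that the flow is smooth and has no jumps.

*Step 1.* Let $x\in Z\setminus\Sigma$ with $\nabla\phi(x)\neq0$, and take a coordinate box around $x$ with $\phi$ as one coordinate. Almost everywhere in it, either $\nabla\ell=0$, or $\ell=\phi$ and $\nabla\ell=\nabla\phi$. Thus $\ell=F(\phi)$, where almost everywhere either $F'=0$, or $F'=1$ and $F(s)=s$.

It follows that $F(s)-s$ is non-increasing. So $F(s)=s$ on an interval containing $\phi(x)$, and $F$ is constant on each side of this interval. The interval has positive length because $x\in Z$. Over it the flow is classical, so the level sets of $\phi$ have $H=(n-1)|\nabla\phi|/\phi>0$.

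Suppose that $\phi(x)$ were the left endpoint. Near $x$, the set $\{u\le u(x)\}$ would have a smooth boundary with $H>0$, and $\nabla u=0$ inside it. Pushing this boundary slightly inward would lower $J$, which is impossible. Hence $\ell=\phi$ near $x$ on the side $\phi\le\phi(x)$.

*Step 2.* Choose a large regular value $b$ of $\phi$ such that $\Gamma=\{\ell=b\}$ has zero volume. Almost every large $b$ qualifies. Then $\Gamma\subset Z$, and $b$ cannot be the right endpoint in Step 1 either. So $\ell=\phi$ near $\Gamma$, and $\Gamma$ is smooth.

Each component of $\Gamma$ lies in the end and separates $M$. If there were two or more, $M\setminus\Gamma$ would have a bounded component not meeting $\Sigma$. On it, $u$ would have a strict local maximum or minimum. Hence $\Gamma$ is connected.

*Step 3.* Move $\Gamma$ inward along $-\nabla\phi/|\nabla\phi|^2$, obtaining hypersurfaces $\Gamma_s\subset\{\phi=s\}$. Let $(a,b]\subset(r_H,b]$ be the largest interval on which this flow exists and $\ell=\phi$ on the region swept out.

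The $\Gamma_s$ are connected and move by smooth inverse mean curvature flow. They therefore have area $\omega s^{n-1}$ and account for the whole area of $\Sigma_s$. By Eq. (21), they are umbilic and $|\nabla\phi|^2=f(s)$ on them. If $a>r_H$, then $f(a)>0$. The flow would extend to $\Gamma_a\subset Z$ and, by Step 1, a little further. Hence $a=r_H$.

The swept region is open and closed in $\{r_H<\ell<b\}$, and $\ell$ is locally constant on the remainder. Since $M$ is connected, the remainder is empty.

Letting $b\to\infty$, we obtain $g=d\ell^2/f+\ell^2\gamma$, where $\gamma$ is a fixed metric of volume $\omega$ on $\Gamma$. The tangential sectional curvatures of $g$ are $(K_\gamma-f)/\ell^2$. They are $o(\ell^{-2})$ by (d), so $K_\gamma=1$. As its volume is $\omega$, $(\Gamma,\gamma)$ is the unit sphere. Finally, the scalar curvature of $g$ vanishes, and the trace of Eq. (8) gives $|k|^2+16\pi G\varrho=0$. So $k=0$, and Theorem 1 is proved.

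**The unweighted bound.** The weight in Eq. (16) can be removed altogether. Let $1<p<n/2$ and choose $q=2p-1$, the exponent used by Petersen and Wei in volume comparison for $p>n/2$ [17]. By Eqs. (9), (12) and (13),

$$y_q(b)\le Y(b):=\frac{q(n-2)}2\int_{r_H}^bs\,\langle h^{q-2}w\rangle\,ds .$$

The function $Y$ is finite by Eq. (11), because $h^{q-1}$ is locally bounded. Our choice of $q$ makes $q-2+1/p=q(1-1/p)$. Hölder's inequality on $\Sigma_s$ therefore gives

$$\langle h^{q-2}w\rangle\le\langle w^p/h\rangle^{1/p}\,y_q^{1-1/p}\le\langle w^p/h\rangle^{1/p}\,Y^{1-1/p}.$$

Thus, for every $\epsilon>0$,

$$\frac{d}{ds}(Y+\epsilon)^{1/p}\le\frac{q(n-2)}{2p}\,s\,\langle w^p/h\rangle^{1/p}.$$

We integrate and let $\epsilon\to0$. Since $Y(r_H)=0$ and $Y(\infty)\ge1$, a second use of Hölder's inequality and Eq. (11) yields

$$\frac{2p}{q(n-2)}\le\int_{r_H}^\infty s\,\Big\langle\frac{w^p}h\Big\rangle^{1/p}ds\le\left(\frac1\omega\int_Mw^p\,dV\right)^{1/p}\left(\int_{r_H}^\infty s^{\frac{p-n+1}{p-1}}\,ds\right)^{1-1/p}.$$

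The last integral equals $\frac{p-1}{n-2p}\,r_H^{-(n-2p)/(p-1)}$. This proves our second result.

**Theorem 2.** *Assume (a)–(d). For $1<p<n/2$,*

$$\int_Mw^p\,dV\ge\omega\left[\frac{2p}{(n-2)(2p-1)}\right]^p\left(\frac{n-2p}{p-1}\right)^{p-1}\left(\frac{4GS}{\omega}\right)^{\frac{n-2p}{n-1}}.\tag{22}$$

The Schwarzschild family shows that the range of $p$ cannot be enlarged. For $D\ge6$ it contains $p=2$, so the plain quadratic integral bounds the entropy:

$$\int_M|C|^2\,dV\ge\frac{16n(n-1)^2(n-4)}{9(n-2)}\,\omega\,r_H^{n-4}.$$

For $p=2(n-1)/n$, the right-hand side of Eq. (22) is $\frac12\big(\frac{2p}{2p-1}\big)^p$ times the Schwarzschild value $2\omega r_H^{n-2p}/(n-2)$. This factor exceeds $8/9$ in every dimension. In four dimensions the bound reads

$$\int_M\left(\frac{|C|^2}{12}\right)^{2/3}dV\ge4\pi\left(\frac85\right)^{4/3}r_H^{1/3}.\tag{23}$$

The constant in Eq. (23) is optimal among slices on which the dominant energy condition holds. To see this, take $k=0$ and $g=dr^2/F+r^2d\Omega^2$ on $r\ge1$, with

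$$F(z)=\frac{(1+\epsilon-z)^{8/5}-\epsilon^{8/5}}{(1+\epsilon)^{8/5}-\epsilon^{8/5}},\qquad z=\frac1r .$$

Conditions (a), (b) and (d) hold. Convexity of $F$ gives $8\pi G\varrho=z^2(1-F+zF')\ge0$. Let $T_{ij}$ have radial pressure $-\varrho$ and tangential pressure $\varrho$. This stress obeys the dominant energy condition, and it is realized at $t=0$ by the space-time metric $-dt^2+g-t^2({\rm Ric}-8\pi G\,T)$.

The radial component of $\Theta$ vanishes, and spherical symmetry gives equality in Eq. (7). Hence $w=z^3|F'|$, and

$$\int_Mw^{4/3}dV=4\pi\int_0^1|F'|^{4/3}F^{-1/2}\,dz=4\pi\int_0^1|F'|^{1/3}F^{-1/2}\,dF .$$

As $\epsilon\to0$, $|F'|$ stays bounded and tends to $\frac85F^{3/8}$. The integral therefore tends to $4\pi(8/5)^{4/3}$.

**Electric charge.** Let $D=4$, and let $M$ be diffeomorphic to the exterior of a ball. Suppose that $M$ carries a divergence-free electric field $\mathcal E$ with flux $4\pi Q$ through $\Sigma$, and that $8\pi G\varrho\ge|\mathcal E|^2$. By Eq. (8), the scalar curvature of $g$ satisfies $R_g\ge2|\mathcal E|^2$, so $\langle R_g\rangle\ge2Q^2/s^4$.

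The surfaces $\Sigma_s$ are connected [8, Lemma 4.2]. Geroch's monotonicity formula [8, Growth Formula 5.7] then states that $(sy)'\le1-\frac12s^2\langle R_g\rangle$ in the sense of distributions. As in Jang's argument [11], integration gives

$$y(s)\le f_Q(s):=\left(1-\frac{r_H}s\right)\left(1-\frac{Q^2}{r_Hs}\right).$$

Since $y\ge0$, we have $r_H\ge|Q|$. Hence the function

$$\mathcal M_Q(s)=s^2f_Q'(s)=r_H+\frac{Q^2}{r_H}-\frac{2Q^2}s$$

is non-negative and non-decreasing on $[r_H,\infty)$. Because $\int_a^\infty\mathcal M_Q\,d\xi=1-f_Q(a)$, Eq. (15) gives

$$\int_a^\infty(\mathcal M-\mathcal M_Q)\,d\xi\ge0$$

for almost every $a$, and by continuity for every $a\ge r_H$.

We may assume that $I_p$ is finite. Write $\mathcal M_Q^{p-1}$ as its value at $r_H$ plus the integral of its derivative. Fubini's theorem then gives $\int(\mathcal M-\mathcal M_Q)\mathcal M_Q^{p-1}d\xi\ge0$. By convexity, $\mathcal M^p\ge\mathcal M_Q^p+p\mathcal M_Q^{p-1}(\mathcal M-\mathcal M_Q)$, so

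$$I_p\ge\int_{r_H}^\infty\mathcal M^p\,d\xi\ge\int_{r_H}^\infty\mathcal M_Q^p\,d\xi .$$

For the Reissner–Nordström metric, $\ell=r$ and $w=\mathcal M_Q/r^3$, so both inequalities are equalities. Evaluating the last integral for $p=2$ and $p=3$ gives the following.

**Theorem 3.** *Assume (a)–(d) with $D=4$, and the above conditions on $M$ and $\mathcal E$. Then*

$$I_2\ge r_H+\frac{Q^4}{3r_H^3},\qquad S_{\rm W}\ge S+\frac{\pi^2Q^4}{G^2S}.\tag{24}$$

*Every non-extremal Reissner–Nordström black hole attains equality in both.*

Both right-hand sides increase with $r_H$ for $r_H\ge|Q|$, so they are again upper bounds on $S$. For the Reissner–Nordström solution, $S_{\rm W}=\pi(r_+^2+r_-^2)/G$ is the sum of the entropies of the outer and inner horizons.

## 3 Entropy of asymptotically anti-de Sitter black holes from the Weyl scalar invariant

Now let $\Lambda=-n(n-1)/(2L^2)$. The Schwarzschild–anti-de Sitter metric has the form (3) with

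$$f=1+\frac{r^2}{L^2}-\frac m{r^{n-2}},\qquad m=r_H^{n-2}\left(1+\frac{r_H^2}{L^2}\right),\tag{25}$$

and Eq. (4) still holds. We keep (a)–(c), with $\Lambda$ not counted as matter, and replace (d) by the following condition.

- (d′) On the end, $|\bar\nabla^j(g-\bar g)|_{\bar g}=O(r^{-\tau})$ for $j\le2$ and some $\tau>2$. Here $\bar g=dr^2/(1+r^2/L^2)+r^2d\Omega^2$ is the hyperbolic metric.

We set $L=1$ during the derivation. The coordinate spheres have $H=n-1+O(r^{-2})$. The functions $\psi_\pm=(n-1)(\log r\pm1/r)$ satisfy $|\nabla\psi_\pm|=(n-1)(1\mp1/r)+O(r^{-2})$. So $\psi_+$ is a subsolution and $\psi_-$ is a supersolution for large $r$. The weak flow therefore exists, and by comparison $\ell/r$ lies between two positive constants on the end.

Equations (11) and (12), and the first limit in Eq. (13), are unchanged. The cosmological term in Eq. (9) is now $n-1$. Hence Eq. (14) holds with $y$ replaced by

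$$v(s)=y(s)-s^2,\qquad v(r_H)=-r_H^2 .$$

It remains to prove that

$$\limsup_{s\to\infty}v(s)\ge1.\tag{26}$$

*The case $n\ge4$.* Suppose that $y\le s^2+\theta$ for almost all large $s$, with $0<\theta<1$. Equation (11) and Jensen's inequality give

$$V(b)\ge\omega\int_0^b\frac{s^{n-1}\,ds}{\sqrt{s^2+\theta}}-O(1).$$

Since $r$ is comparable to $b$ on $\Sigma_b$, the $\bar g$-area of $\Sigma_b$ is $\omega b^{n-1}(1+O(b^{-\tau}))$. The volume that it encloses in hyperbolic space differs from $V(b)$ by $O(1)+O(\int_1^br^{n-2-\tau}dr)=o(b^{n-3})$. The hyperbolic isoperimetric inequality therefore gives

$$V(b)\le\omega\int_0^b\frac{s^{n-1}\,ds}{\sqrt{s^2+1}}+o(b^{n-3}).$$

The first integral exceeds the second by $(1+o(1))\frac{1-\theta}{2(n-3)}b^{n-3}$, a contradiction.

*The case $n=3$.* Almost every $\Sigma_s$ is a closed $C^1$ surface with square-integrable second fundamental form $K$, and it can be approximated in $C^1\cap W^{2,2}$ by smooth surfaces [8, Sect. 5]. The Ricci tensor is bounded, so Eq. (12) gives

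$$y(b)+\int_{r_H}^bs\langle|\sigma|^2\rangle\,ds=O(b^2).$$

Also $\langle|K|^2\rangle=\langle|\sigma|^2\rangle+2y/s^2$. Hence $\langle|K|^2\rangle$ is bounded by a fixed constant on a subset of positive measure of every large interval $[b,2b]$.

Take $s$ in such a subset. The mean curvatures of $\Sigma_s$ in the two metrics differ by $O(s^{-\tau})(1+|K|)$, and the area elements by a factor $1+O(s^{-\tau})$. Therefore

$$16\pi v(s)=\int_{\Sigma_s}(H^2-4)\,dA=\int_{\Sigma_s}(\bar H^2-4)\,d\bar A+O(s^{2-\tau}).$$

By conformal invariance, the last integral equals the Euclidean integral of the squared mean curvature in the Poincaré ball. Willmore's inequality shows that it is at least $16\pi$. This proves Eq. (26).

In place of Eq. (15), we now have

$$\int_a^\infty\mathcal M\,d\xi\ge1-v(a),\qquad\int_{r_H}^\infty\mathcal M\,d\xi\ge1+r_H^2 .$$

Together with Eq. (17), this gives $I_p\ge r_H^{(n-2)(p-1)}(1+r_H^2)^p$.

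In the equality case, we obtain $\ell^nw=m$ and Eq. (21) as before, now with $m$ and $f$ from Eq. (25). Steps 1–3 apply without change, since $f>0$ for $s>r_H$. They give $g=d\ell^2/f+\ell^2\gamma$, whose tangential sectional curvatures are $-1+(K_\gamma-1)/\ell^2+m/\ell^n$. Condition (d′) forces $K_\gamma=1$, so $\gamma$ is the unit sphere. Then $R_g=2\Lambda$, and Eq. (8) gives $k=0$. Conversely, the metric (25) has $\ell^nw=m$ and attains equality. Restoring $L$, we have proved the following.

**Theorem 4.** *Assume (a)–(c) and (d′). For every $p>1$,*

$$I_p\ge r_H^{(n-2)(p-1)}\left(1+\frac{r_H^2}{L^2}\right)^p.\tag{27}$$

*Equality holds if and only if $(M,g,k)$ is the static exterior slice of the Schwarzschild–anti-de Sitter black hole.*

The right-hand side increases with $r_H$, so Eq. (27) is a sharp upper bound on the entropy. In particular,

$$S_{\rm W}\ge S\left(1+\frac{r_H^2}{L^2}\right)^{\frac{2n-3}{n-2}}.$$

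As in Ref. [3], the cosmological constant changes the coefficient but not the integrand. Here the coefficient is exact, and it is extremal among all slices in our class.

## 4 Conclusions and discussions

We have shown that the Weyl curvature outside a black hole bounds its entropy from above, with no symmetry assumption and in every dimension $D\ge4$. In this sense a large entropy requires a large integrated Weyl curvature, as Penrose's proposal suggests. The Schwarzschild and Schwarzschild–anti-de Sitter solutions studied in Ref. [3] are the unique minimizers of the weighted integrals at fixed entropy. In four dimensions, the Reissner–Nordström solution is a minimizer at fixed entropy and charge. Neither the singularity nor a Planck-scale cutoff enters.

The results have several limits. First, they are inequalities. The Kerr black hole satisfies $S<S_{\rm W}$, and we give no identity for its entropy.

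Second, the horizon must be a minimal surface in a maximal slice, so general apparent horizons are not covered. Some slicing condition is unavoidable in Theorem 2. Spherical slices of the Schwarzschild exterior that are nearly null over a long range of $r$ have the same $w$, but an arbitrarily small integral of $w^p$.

Third, the weight in $S_{\rm W}$ is canonical but not local. The integrand of Theorem 2 is local, but we have shown its constant to be optimal only for $D=4$ and $p=4/3$.

Fourth, radial electric fields violate condition (c) when $D\ge5$, so higher-dimensional charged black holes remain outside our treatment.

Two questions seem natural. One is whether the Schwarzschild solution minimizes the unweighted integrals among vacuum slices. The other is whether the bound (19) has a refinement with angular momentum that the Kerr solution saturates.
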